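\documentclass{amsbook}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{section}{chapter}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bu}{\mathbf{u}}

\begin{document}

\title{Fusion and orthogonality of rational symmetric functions\\
from the Izergin--Korepin model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
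Garbali, Guo and Wheeler attached rational symmetric functions $F_S$ to the
Izergin--Korepin 19-vertex model, and proved a Cauchy identity and a
symmetrization formula for them. They left fusion and orthogonality as open
problems. We treat both.
\begin{enumerate}
\item We give the vertex weights for arbitrary complex spin in closed form, as a
product of three triangular matrices over a quantum plane.
\item We prove a symmetrization formula and a Cauchy identity for arbitrary spin.
The formula expresses $F_S$ as the restriction of a function $\FF_S$ of twice as
many variables, which is a sum over the ordinary symmetric group.
\item The functions $F_S$ are linearly dependent, so they satisfy no orthogonality
relation. We show that the functions $\FF_S$ do, with an explicit dual family,
measure and norm, both for generic spin and in the original model.
\item We prove that the $\FF_S$ form a basis of a space of symmetric functions
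defined by vanishing conditions.
\end{enumerate}

\tableofcontents

\chapter{Introduction}

\section{Background}

Borodin \cite{Bor} found that the partition functions of the higher-spin six-vertex
model are symmetric rational functions with three basic properties: a
symmetrization formula, Cauchy identities, and orthogonality under a contour
integral. The third property comes from the Plancherel theory of \cite{BCPS}. All
three were extended to inhomogeneous lattices in \cite{BP}.

Garbali, Guo and Wheeler \cite{GGW} began the corresponding theory for the
Izergin--Korepin (IK) model \cite{IK}, which is governed by $U_q(A_2^{(2)})$. They
work in the fundamental representation, where the states are \emph{2-strings}:
finitely supported sequences $S$ with entries in $\{0,1,2\}$. For $|S|=2N$ they
define $F_S(x_1,\dots,x_N)$, prove Cauchy identities for it, and write it as a sum
over ``2-permutation matrices'' with seven kinds of scattering factor. Fusion and
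orthogonality are the first two problems listed in \cite[Section 1.10]{GGW}.

Several other works are close to ours. Tarasov \cite{Tar} constructed the Bethe
vectors of the model recursively. Khoroshkin and Shapiro \cite{KS} expressed them,
in any highest weight module, through projections of Drinfeld currents. Our sum
\eqref{eq:FF} has the shape of their coproduct rule, and our pairs $(w/q,w)$
correspond to their composite currents. Qiao et al.\ \cite{Qiao} found a discrete
orthogonal eigenbasis for one diagonal monodromy entry on a finite fundamental
chain. Oscillator $L$-operators for the IK model appear in \cite{BGKNR}. We have not
found the weights \eqref{eq:L} or the relations \eqref{eq:orth} in the literature.

\section{Goal of present work}

We extend the symmetrization formula and the skew Cauchy identity of \cite{GGW} to
arbitrary spin, and then establish orthogonality and completeness. This requires a
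change of viewpoint. The $F_S$ describe $2N$ particles with only $N$ variables, and
are linearly dependent as a result (Proposition \ref{prop:dep}). We therefore pass
to functions with one variable per particle.

Throughout, $q\in\mathbb C^\times$ is not a root of unity. Every contour integral
includes a factor $(2\pi\mathrm i)^{-1}$ for each variable.

\section{Izergin--Korepin model with arbitrary spin}

Put
\[
\zeta(x,y)=\frac{(qy-x)(y-q^2x)}{y-x}.
\]
For sets of variables, write $\zeta(U,V)=\prod_{u\in U,v\in V}\zeta(u,v)$. If $\phi$
is a function of one variable, write $\phi(U)=\prod_{u\in U}\phi(u)$. The
\emph{shuffle product} of two symmetric functions is the associative product
\[
(F*G)(u_1,\dots,u_n)=\sum_{U\sqcup V=\{u_1,\dots,u_n\}}F(U)\,G(V)\,\zeta(U,V).
\]
A symmetric function satisfies the \emph{wheel condition} if it vanishes whenever
three of its variables equal $x,qx,q^2x$. These notions go back to Feigin and
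Odesskii \cite{FO}; see \cite{NW} for shuffle algebras in the twisted setting.

Let $\cW_n^L$ be the space of symmetric polynomials in $n$ variables that have
degree at most $n+L-2$ in each variable, satisfy the wheel condition, and vanish at
$u_1=u_2=0$. Set $\cP_n=\cW_n^1$. The state space of a vertical edge will be the
algebra $\cP=\bigoplus_n\cP_n$, with product $*$. We show in Proposition
\ref{prop:plane} that it is a quantum plane, with generators
\[
e=1+q\in\cP_1,\qquad E=(1+q)(1-q^4)u_1u_2\in\cP_2,\qquad Ee=q^2eE.
\]
For a spectral parameter $x$, define a homomorphism
$\Theta:\cP\to\mathrm{Mat}_3(\cP)$ and a matrix $\Omega(z)$ by
\begin{gather*}
\Theta(e)=\begin{pmatrix}q^2e&0&0\\1+q&-qe&0\\0&q(1-q^2)&e\end{pmatrix},\qquad
\Theta(E)=\begin{pmatrix}E&0&0\\0&q^2E&0\\(1-q^4)x&0&q^4E\end{pmatrix},\\
\Omega(z)=\begin{pmatrix}1&(1-q)ze&xE-qz^2e^2\\0&x-z&z(x-z)e\\0&0&(x-z)(x-qz)\end{pmatrix}.
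\end{gather*}
Rows and columns are numbered $0,1,2$. For parameters $A\neq0$ and $B$, set
\begin{equation}\label{eq:L}
\cL_{j\ell}(x;A,B)\,P=\big[\Omega(A)^{-1}\,\Theta(P)\,\Omega(B)\big]_{j\ell},
\qquad \cL_{j\ell}:\cP_n\to\cP_{n+\ell-j}.
\end{equation}
Here $j,\ell$ are the left and right states of a vertex, and the operator sends the
top state to the bottom one. The ratio $A/B$ is the spin parameter.

\begin{thm}[Theorem \ref{thm:RLL} in text]
For all $A,B$, the weights \eqref{eq:L} satisfy the Yang--Baxter equation with the
IK $R$-matrix. For $A=q^{2m}B$ they contain the fusion of $m$ fundamental vertices.
\end{thm}

In particular, the weights of \cite{GGW} are the matrix entries of
$\cL(x;q^2z,z)$ on the invariant subspace with basis
\[
\xi_0=1,\qquad \xi_1(z)=(1-q)ze,\qquad \xi_2(z)=zE-qz^2e^2.
\]
We call this case the \emph{fundamental model}.

\section{Symmetrization identity}

Give column $k$ the parameters $(A_k,B_k)$. The row operators on $\cP^{\otimes L}$ are
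\[
\cT_{j\ell}(x)=\sum_{c_1,\dots,c_{L-1}}\cL_{jc_1}(x;A_1,B_1)\otimes\cdots\otimes
\cL_{c_{L-1}\ell}(x;A_L,B_L).
\]
For $\bP=P_1\otimes\cdots\otimes P_L$ with $P_k\in\cP_{n_k}$ and $\sum n_k=2N$, define
the partition function
\[
F_\bP(x_1,\dots,x_N)=\cT_{20}(x_1)\cdots\cT_{20}(x_N)\,\bP\ \in\ \cP_0^{\otimes L}=\mathbb C.
\]
In the fundamental model, $P_k=\xi_{S_k}(z_k)$ gives the function $F_S$ of \cite{GGW}.

Next put
\[
\rho_k(u)=\frac{u-B_k}{u-A_k},\qquad
\varphi_k(u)=\frac{1}{u-A_k}\prod_{j<k}\rho_j(u),\qquad
\varphi^*_k(u)=\frac{1}{u-B_k}\prod_{j<k}\rho_j(u)^{-1}.
\]
For $n=\sum n_k$ of either parity, define
\begin{equation}\label{eq:FF}
\FF_\bP(u_1,\dots,u_n)=\sum_{U_1\sqcup\cdots\sqcup U_L}\ \prod_{k<l}\zeta(U_k,U_l)
\prod_{k}P_k(U_k)\,\varphi_k(U_k).
\end{equation}
The sum is over divisions of the variables into sets of sizes $n_1,\dots,n_L$, that
is, over cosets of a Young subgroup of $\mathfrak S_n$.

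\begin{thm}[Theorem \ref{thm:sym} in text]
Let $\kappa(x,y)=q^{-1}(qy-x)(y-qx)(q^2y-x)(y-q^2x)$. For all spins,
\begin{equation}\label{eq:sym}
F_\bP(x_1,\dots,x_N)=\frac{\FF_\bP(x_1/q,x_1,\dots,x_N/q,x_N)}
{(1+q)^N\,x_1\cdots x_N\prod_{i<j}\kappa(x_i,x_j)}.
\end{equation}
\end{thm}

The function $\FF_\bP$ is itself a partition function, up to an explicit factor
(Proposition \ref{prop:lift}).

We now choose a basis. Put $\omega(x,y)=(qy-x)(y-qx)$. For $p$ in the span of
$1$, $x+y$ and $xy$, let
\[
\Pf_n[p]=\prod_{i<j}\frac{\omega(u_i,u_j)}{u_j-u_i}\cdot
\Pf\left(\frac{(u_j-u_i)\,p(u_i,u_j)}{\omega(u_i,u_j)}\right)_{1\le i<j\le n},
\]
where for odd $n$ the array is bordered by a last column of ones. For $p=1$ and
$p=x+y$ these are essentially Kuperberg's quarter-turn Pfaffians \cite{Kup}. With
$p_{c,d}=x+y-(c^{-1}+d^{-1})xy$, define
\[
f^A_{a,0}=\Pf_a[p_{A,qA}],\qquad f^A_{a,b}=p_{A,A/q^2}*f^{A/q^2}_{a,b-1}.
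\]
Define $f^{*A}_{a,b}$ in the same way from $p^*_{c,d}=x+y-c-d$. The $f^A_{a,b}$ with
$a+2b=n$ form a basis of $\cP_n$.

A \emph{state} is a finitely supported sequence of pairs
$S_k=(a_k,b_k)\in\mathbb Z_{\ge0}^2$, with weight $|S|=\sum(a_k+2b_k)$. Put
$f_S=\bigotimes_kf^{A_k}_{S_k}$ and $\FF_S=\FF_{f_S}$. We regard 2-strings as states
through $0=(0,0)$, $1=(1,0)$, $2=(0,1)$. This is consistent up to scalars, since
\[
\xi_1(z)=(1-q^2)z\,f^{q^2z}_{1,0},\qquad
\xi_2(z)=-q^2(1+q)(1-q^2)z^2f^{q^2z}_{0,1}.
\]

\section{Cauchy identity}

Let $\cD(y)=\cT_{22}(y)/\prod_k\rho_k(y)\rho_k(y/q)$. Let $G_{S/T}(y_1,\dots,y_M)$ be
the coefficient of $f_S$ in $\cD(y_1)\cdots\cD(y_M)f_T$. It does not depend on $L$
once the first $L$ columns contain $S$ and $T$. In the fundamental model with
$T=(2^N)$, it is the function $G^\bullet_S$ of \cite{GGW} up to a scalar.

\begin{thm}[Theorem \ref{thm:cauchy} in text]
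For all spins, under the convergence condition of Section \ref{sec:cauchy},
\begin{equation}\label{eq:cauchy}
\sum_S\FF_S(u_1,\dots,u_n)\,G_{S/T}(y_1,\dots,y_M)
=\FF_T(u_1,\dots,u_n)\prod_{i,j}\frac{y_j-q^3u_i}{y_j-qu_i}.
\end{equation}
\end{thm}

\section{Orthogonality}

The dual functions are
\[
\FF^*_\bQ(u_1,\dots,u_n)=\sum_{U_1\sqcup\cdots\sqcup U_L}\ \prod_{k<l}\zeta(U_l,U_k)
\prod_kQ_k(U_k)\,\varphi^*_k(U_k).
\]
We write $\FF_S^*$ for the case $Q_k=f^{*A_k}_{S_k}$. Put
$\nu(x,y)=1/\zeta(x,y)\zeta(y,x)$. For a contour $\gamma$, define the scalar product
\begin{equation}\label{eq:sp}
\langle F,G\rangle_\gamma=\sum_{a+2b=n}\frac1{a!\,b!}\oint_{\gamma^{a+b}}
(FG\mu)(v_1,\dots,v_a,w_1/q,w_1,\dots,w_b/q,w_b)\,dv\,dw.
\end{equation}
Here $\mu$ is $\prod_{i<j}\nu(u_i,u_j)$, with each singular factor $\nu(w_r/q,w_r)$
replaced by
\[
\Res_{x=w_r/q}\nu(x,w_r)=\frac1{q(1+q)(1-q^3)w_r}.
\]
By \eqref{eq:sym}, the term $a=0$ is an $N$-fold integral of the original function
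$F_S$. The other terms account for unpaired particles. Finally, put
\begin{gather}
\bu^A_{a,b}=\{q^{-2i}A:0\le i<a+b\}\cup\{q^{1-2i}A:0\le i<b\},\notag\\
\cN_{a,b}(A,B)=
\frac{(-1)^b(1+q)^a\,(q;q^2)_a\,(q^{2a+3};q^2)_b\,(q^2;q^2)_b}
{q^{a(a-1)+2\lfloor a/2\rfloor+b(2a+2b+1)}\,(1-q^2)^{2b}\,(q^2;q^2)_a}
\prod_{u\in\bu^A_{a,b}}\frac1{B-u},\label{eq:norm}
\end{gather}
where $(c;t)_k=\prod_{i=0}^{k-1}(1-ct^i)$. The main result of the paper is the following.

\begin{thm}[Theorems \ref{thm:orth1} and \ref{thm:orth2} in text]\label{thm:main}
Let $|S|=|T|=n$, and assume one of the following.
\begin{enumerate}
\item[(i)] \emph{Generic spin.} We have $0<|q|<1$ and $|B_k|<r<|qA_k|$ for all $k$.
The contour $\gamma$ is the circle $|u|=r$, and $S,T$ are arbitrary states.
\item[(ii)] \emph{Fundamental model.} We have $(A_k,B_k)=(q^2z_k,z_k)$, and $S,T$ are
2-strings. The contour $\gamma$ bounds a finite union $D\subset\mathbb C^\times$ of
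disjoint closed discs, which has the $z_k$ in its interior and satisfies
$D\cap q^jD=\varnothing$ for $j=1,2,3$.
\end{enumerate}
Then
\begin{equation}\label{eq:orth}
\langle\FF_S,\FF_T^*\rangle_\gamma=\mathbf 1_{S=T}\prod_k\cN_{S_k}(A_k,B_k).
\end{equation}
\end{thm}

Both cases allow homogeneous lattices. Theorem \ref{thm:complete} identifies the
span of the $\FF_S$, so that \eqref{eq:orth} gives a pair of mutually inverse
transforms. Corollary \ref{cor:G} gives an integral formula for $G_{S/T}$.

\section{Future directions}

For $A_k=q^{2m}B_k$, the norm \eqref{eq:norm} is finite exactly when $a_k+b_k\le m$.
When $m\ge2$, however, we obtain \eqref{eq:orth} only by analytic continuation from
case (i). We do not give a contour valid at these points, as we do for $m=1$. We also
leave aside the fusion of horizontal lines and the models of type $A^{(2)}_{2n}$
with $n\ge2$.

\section{About the layout of this paper}

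Chapter 2 studies the algebra $\cP$, Chapter 3 the vertex model, and Chapter 4 the
scalar product. We use two earlier results without proof, both in Chapter 3: the
Yang--Baxter equation of the fundamental model, and the symmetrization formula of
\cite{GGW}. The proof of Theorem \ref{thm:main} depends on neither.

\chapter{One-column functions}

Section \ref{sec:dim} bounds the dimension of $\cW^L_n$, and Section \ref{sec:pf}
shows that the Pfaffians span $\cP_n$. Section \ref{sec:int} proves an interpolation
property of the $f_{a,b}$, from which the structure of $\cP$ follows.

\section{Wheel condition and a dimension bound}\label{sec:dim}

We use the following zeros constantly:
\begin{equation}\label{eq:zeros}
\zeta(qx,x)=\zeta(x,q^2x)=0.
\end{equation}
The poles at $u_i=u_j$ in a shuffle product cancel by symmetry. By \eqref{eq:zeros},
a term of $F*G$ vanishes at $(x,qx,q^2x)$ unless all three variables lie in the same
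factor. So $*$ preserves the wheel condition. A term vanishes as $u_1,u_2\to0$
together if they lie in different factors, since $\zeta$ is homogeneous of degree
one. Counting degrees, we see that $\cP$ is an algebra, and that
\begin{equation}\label{eq:inW}
\prod_{i\le n,\,k\le L}(u_i-A_k)\cdot\FF_\bP\in\cW_n^L.
\end{equation}

Put $\iota P=(u_1\cdots u_n)^{n-1}P(u_1^{-1},\dots,u_n^{-1})$ and
$\cP^*_n=\iota\cP_n$. Since $xy\,\zeta(1/x,1/y)=\zeta(y,x)$, the map $\iota$ reverses
products. The space $\cP_n^*$ is described like $\cP_n$, except that vanishing at
$u_1=u_2=0$ is replaced by vanishing of the coefficient of $(u_1u_2)^{n-1}$. In
particular, $\cP_2$ is spanned by $x+y$ and $xy$, and $\cP_2^*$ by $x+y$ and $1$.

Write $\Sh[g]=\sum_{\sigma\in\mathfrak S_n}\sigma\big(g\prod_{i<j}\zeta(u_i,u_j)\big)$.
In two variables,
\begin{equation}\label{eq:two}
\Sh[1]=q(1-q)(x+y),\qquad \Sh[x+qy]=(1-q^4)xy,\qquad \Sh[y^{-1}+qx^{-1}]=1-q^4.
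\end{equation}
Put $\chi_y(v)=q(qv-y)(v-q^2y)$. If $X$ satisfies the wheel condition, then
$X(y,qy,V)$ is divisible by $\chi_y(V)$, and we set
\[
(\partial_yX)(V)=X(y,qy,V)/\chi_y(V).
\]
On functions of fewer than two variables, $\partial_y=0$.

\begin{lem}\label{lem:dim}
For $L\ge0$, the dimension of $\cW_n^L$ is at most the coefficient of $t^n$ in
$(1-t)^{-L}(1-t^2)^{-L}$. This coefficient is the number of states of weight $n$ on
$L$ columns.
\end{lem}

\begin{proof}
We use a filtration by specializations, as in \cite{FHHSY}. For $a+2b=n$, let
\[
\phi_bP=P(y_1,qy_1,\dots,y_b,qy_b,v_1,\dots,v_a),
\]
and let $\phi_b=0$ if $2b>n$. The kernels of these maps increase from $0$ to
$\cW_n^L$. If $\phi_{b+1}P=0$, then $\phi_bP$ is divisible by
\[
\prod_ry_r\ \prod_{r<s}\kappa(y_r,y_s)\ \prod_{r,i}\chi_{y_r}(v_i)\ \prod_{i<j}\omega(v_i,v_j).
\]
The first three products come from the conditions defining $\cW^L_n$, and the last
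from $\phi_{b+1}P=0$. The quotient is symmetric in the $y_r$ and in the $v_i$. Its
degree is at most $2L-1$ in each $y_r$, and at most $L-a$ in each $v_i$. Counting such
polynomials gives the generating function $(1+t)^L(1-t^2)^{-2L}$.
\end{proof}

\section{Pfaffians}\label{sec:pf}

Abbreviate $h_a^A=f^A_{a,0}$ and $h_a^{*A}=f^{*A}_{a,0}$.

\begin{lem}\label{lem:pf}
The $\Pf_n[p]$ with $p\in\cP_2$ span $\cP_n$, which has dimension
$\lfloor n/2\rfloor+1$. We have
\begin{equation}\label{eq:dpf}
\partial_y\Pf_n[p]=p(y,qy)\Pf_{n-2}[p].
\end{equation}
The kernel of $\partial_A$ on $\cP_a$ is spanned by $h^A_a$, and
\begin{equation}\label{eq:hrec}
h_a^A(A,V)=c_a\prod_{v\in V}(v-qA)\cdot h^{A/q^2}_{a-1}(V),
\end{equation}
where $c_a=1$ for odd $a$ and $c_a=-1/q$ for even $a$. The same statements hold for
$\cP^*$ and $h^*$, with $c_a$ replaced by $c_a^*=q^{2\lfloor(a-1)/2\rfloor}$.
\end{lem}

\begin{proof}
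Expand the Pfaffian over matchings. Each term contains $\omega(u_i,u_j)$ for every
unmatched pair $i,j$. The variable $qx$ cannot be matched with both $x$ and $q^2x$,
so the wheel condition holds. At $(u_1,u_2)=(y,qy)$, only terms matching $1$ with $2$
survive, which gives \eqref{eq:dpf}.

The entries of the array stay bounded as $u_1\to\infty$. If $p\in\cP_2$, they also
stay bounded as $u_1,u_2\to0$ together. Hence $\Pf_n[p]\in\cP_n$ for $p\in\cP_2$.
Moreover, $\iota\Pf_n[p]=\pm\Pf_n[\iota p]$, which treats $\cP_n^*$.

For $0\le k\le\lfloor n/2\rfloor$, the coefficient of $\tau^k$ in
$\Pf_n[x+y+\tau xy]$ is homogeneous of degree $\binom n2+k$. It is non-zero, by
iteration of \eqref{eq:dpf}. By Lemma \ref{lem:dim}, these coefficients form a basis
of $\cP_n$. So $\partial_A$ maps $\cP_a$ onto $\cP_{a-2}$. Its kernel is therefore a
line, and this line contains $h_a^A\ne0$.

Since $\partial_Ah_a^A=0$, the polynomial $h_a^A(A,V)$ is divisible by
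$\prod_v(v-qA)$. The quotient lies in $\cP_{a-1}$. By the wheel condition, it vanishes
when $V$ contains $A/q^2$ and $A/q$. It is thus a multiple of $h_{a-1}^{A/q^2}$. The
same argument applies to $h^*$.

To find the constants, let $\Pi_a=\Pf_a[x+y]$. If $u_a\to\infty$, or if $u_1=0$, the
entries involving that variable all become $1/q$. For even $a$ they form a border, and
for odd $a$ they can be cleared using the border. This gives
\[
\lim_{u\to\infty}u^{1-a}\Pi_a(V,u)=c_a^*\,\Pi_{a-1}(V),\qquad
\Pi_a(0,V)=c_a^*\prod_{v\in V}v\cdot\Pi_{a-1}(V).
\]
The terms of lowest degree in $V$ in \eqref{eq:hrec} now give $c_a(-q)^{a-1}=c_a^*$.
In the starred case, the terms of highest degree give the constant $c_a^*$.
\end{proof}

\section{Interpolation and the quantum plane}\label{sec:int}

Define linear functionals by
\[
\lambda^A_{a,0}(X)=X(A,q^{-2}A,\dots,q^{2-2a}A),\qquad
\lambda^A_{a,b}=\lambda^{A/q^2}_{a,b-1}\circ\partial_A.
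\]
They apply to any symmetric rational function that satisfies the wheel condition and
whose denominator is a product of one-variable factors, non-zero at $q^jA$ for
$j\le1$. For such a function $X$, and $\phi$ of one variable,
$\lambda^A_{a,b}(\phi(U)X(U))=\phi(\bu^A_{a,b})\,\lambda^A_{a,b}(X)$.

\begin{lem}\label{lem:int}
Let $p=p_{A,A/q^2}$ or $p=p^*_{A,A/q^2}$, and let $X$ be a polynomial satisfying the
wheel condition. Then $\lambda^A_{a,0}(p*X)=0$, and for $b\ge1$
\begin{equation}\label{eq:int}
\lambda^A_{a,b}(p*X)=p(A,qA)\,\frac{(1-q^{2a+2b+1})(1-q^{2b})}{(1-q^3)(1-q^2)}\,
\lambda^{A/q^2}_{a,b-1}(X).
\end{equation}
\end{lem}

\begin{proof}
Put $\psi(v)=(A-q^2v)/(A-v)$. We use the identities
\begin{equation}\label{eq:cross}
\begin{gathered}
\zeta(A,v)=\frac{\chi_A(v)}{q(v-A)},\qquad \zeta(v,qA)=\frac{\chi_A(v)}{qA-v},\\
\zeta(v,A)\zeta(v,qA)=\chi_A(v)\,\psi(v),\qquad
\zeta(A,v)\zeta(qA,v)=\chi_A(v)\,\frac{v-q^3A}{v-qA}.
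\end{gathered}
\end{equation}
When $\lambda^A_{a,0}$ is applied to a shuffle product, \eqref{eq:zeros} forces the
first factor to receive an initial segment of $(A,A/q^2,\dots)$. This proves the first
claim. It also proves the case $b=0$ of the following statement, in which $\phi$ has
one variable and $\phi,Y$ are rational functions of the class above:
\begin{equation}\label{eq:ideal}
\phi(A)=0\quad\Longrightarrow\quad\lambda^A_{a,b}(\phi*Y)=0.
\end{equation}
For $b\ge1$ we have $\partial_A(\phi*Y)=(\phi\psi)*\partial_AY$, because $\phi$ can
receive neither $A$ nor $qA$. Since $\psi(A/q^2)=0$, statement \eqref{eq:ideal} follows
by induction on $b$.

Now expand $\partial_A(p*X)$ according to the positions of $A$ and $qA$.
\begin{itemize}
\item If both lie in $X$, we obtain $\big(p(x,y)\psi(x)\psi(y)\big)*\partial_AX$.
\item If only $A$ lies in $p$, we obtain $\phi*Y$ for some $Y$, with
$\phi(v)=p(A,v)/(qA-v)$.
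\item If only $qA$ lies in $p$, we obtain zero.
\item If both lie in $p$, we obtain $p(A,qA)\,X(V)\prod_v(v-q^3A)/(v-qA)$.
\end{itemize}
The functional $\lambda^{A/q^2}_{a,b-1}$ kills the first two contributions by
\eqref{eq:ideal}; for the first, use \eqref{eq:two} to write $p$ as a sum of shuffle
products. In the last contribution, the product over $v\in\bu^{A/q^2}_{a,b-1}$
telescopes to the fraction in \eqref{eq:int}.
\end{proof}

We have $p_{A,A/q^2}(A,qA)=(1-q^3)A$ and $p^*_{A,A/q^2}(A,qA)=-q^{-2}(1-q^3)A$. So
Lemmas \ref{lem:pf} and \ref{lem:int} show, for $a+2b=a'+2b'$, that
\begin{equation}\label{eq:diag}
\lambda^A_{a',b'}(f^A_{a,b})\neq0\iff b=b',\qquad
\lambda^A_{a',b'}(f^{*A}_{a,b})\neq0\iff b=b'.
\end{equation}
Hence the $f^A_{a,b}$ form a basis of $\cP$, and the $f^{*A}_{a,b}$ a basis of $\cP^*$.

\begin{prop}\label{prop:plane}
The algebra $\cP$ is generated by $e$ and $E$, with the single relation $Ee=q^2eE$.
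For $z_i=q^{-2i}A$, the products $\xi_2(z_1)\cdots\xi_2(z_b)\,e^a$ form a basis of $\cP$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:int}, these products pair triangularly with the $\lambda^A_{a,b}$.
The diagonal entries are non-zero, since $\lambda_{a,0}(e^a)$ is a single non-zero
product of factors $\zeta$. So they form a basis, and $e,E$ generate $\cP$.

The part of $\cP_3$ of total degree $4$ is a line, by the proof of Lemma \ref{lem:pf}.
It contains $Ee$ and $eE$. At $u_1=0$, their ratio is
$\zeta(u_2,0)\zeta(u_3,0)/\zeta(0,u_2)\zeta(0,u_3)=q^2$. Thus the monomials $e^aE^b$
span $\cP$. By dimension they form a basis, so there is no further relation.
\end{proof}

\begin{lem}\label{lem:growth}
Multiply $k$ of the $n$ variables by $t$. Then the powers of $t$ that occur lie in
\[
\big[\tbinom k2,\ \tbinom k2+k(n-k)+\tfrac k2\big]\ \text{ for }\cP_n,\qquad
\big[\tbinom k2-\tfrac k2,\ \tbinom k2+k(n-k)\big]\ \text{ for }\cP^*_n.
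\]
The same exponents bound the order at $t=0$ and the growth at $t=\infty$ of
$\FF_\bP$ and $\FF^*_\bQ$ respectively, with the upper one lowered by $k$. For
$\FF^*_\bQ$ we assert only the bound at infinity.
\end{lem}

\begin{proof}
The bounds hold for the generators $e,E$ and $e,\iota E$. They are preserved by $*$,
because $\zeta$ is homogeneous of degree one and grows linearly in each variable.
Finally, $\varphi_k$ is regular at $0$, and $\varphi_k,\varphi_k^*$ are $O(1/u)$ at
infinity.
\end{proof}

Bounds of this kind are the slope conditions of \cite{Neg}.

\chapter{Higher-spin nineteen-vertex model}

Section \ref{sec:RLL} obtains the weights \eqref{eq:L} by fusion \cite{KRS}, followed
by continuation in the spin. Their triangular form is analogous to the factorized
$\mathfrak{sl}_2$ Lax matrix used in \cite{Der}. Sections \ref{sec:sym} and
\ref{sec:cauchy} prove \eqref{eq:sym} and \eqref{eq:cauchy}.

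\section{Fusion and the Yang--Baxter equation}\label{sec:RLL}

Let $W_{z/x}(i,j;k,\ell)$ be the IK weights of \cite[Section 3.1]{GGW}. The indices
$i,j,k,\ell$ are the bottom, left, top and right states, and $i+j=k+\ell$. Collect the
weights into matrices over $\cP$:
\[
X_k(z)_{j\ell}=\sum_iW_{z/x}(i,j;k,\ell)\,\xi_i(z).
\]
For $z=1$, put $D_1=x-q^2$, $D_2=(x-q^2)(x-q^3)$ and
\[
Y=(1+q)x-q(1+q^2),\quad Z=(1+q^2)x-q^2(1+q),\quad w=-qx^2+(1+q)(1-q^2+q^4)x-q^4.
\]
The nineteen weights are then the coefficients in
\begin{align*}
X_0&=\begin{pmatrix}
1&\frac{(1-q^2)x}{D_1}\xi_1&\frac{(1-q^2)xY}{D_2}\xi_2\\[3pt]
0&\frac{x-1}{D_1}&\frac{(1+q)x(x-1)}{D_2}\xi_1\\[3pt]
0&0&\frac{(x-1)(x-q)}{D_2}\end{pmatrix},\\
X_1&=\begin{pmatrix}
\frac{q^2(x-1)}{D_1}\xi_1&\frac{-q(1-q)(1-q^2)x(x-1)}{D_2}\xi_2&0\\[3pt]
\frac{1-q^2}{D_1}&\frac{w}{D_2}\xi_1&\frac{(1-q^2)x}{D_1}\xi_2\\[3pt]
0&\frac{q(1-q)(1-q^2)(x-1)}{D_2}&\frac{x-1}{D_1}\xi_1\end{pmatrix},\\
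X_2&=\begin{pmatrix}
\frac{q^4(x-1)(x-q)}{D_2}\xi_2&0&0\\[3pt]
\frac{-q^4(1+q)(x-1)}{D_2}\xi_1&\frac{q^2(x-1)}{D_1}\xi_2&0\\[3pt]
\frac{(1-q^2)Z}{D_2}&\frac{1-q^2}{D_1}\xi_1&\xi_2\end{pmatrix}.
\end{align*}

\begin{lem}\label{lem:X}
The homomorphism $\Theta$ is well defined, and
$\Omega(q^2z)X_k(z)=\Theta(\xi_k(z))\,\Omega(z)$ for $k=0,1,2$.
\end{lem}

\begin{proof}
Multiplying out gives $\Theta(E)\Theta(e)=q^2\Theta(e)\Theta(E)$. For the second claim,
rescaling $x$, $e$ and $E$ reduces us to $z=1$. There $\Theta(\xi_1)=(1-q)\Theta(e)$, and
\[
\Theta(\xi_2)=\begin{pmatrix}E-q^5e^2&0&0\\ q^2(1-q^2)e&q^2\xi_2&0\\
(1-q^2)Z&-q^2(1-q)(1-q^2)e&q^4E-qe^2\end{pmatrix}.
\]
Compare the coefficient of each monomial $e^aE^b$ in each entry. Apart from identities
linear in $x$, the ones needed are
\begin{align*}
D_2&=(x-1)(x-q)+(1-q^2)Y\\
&=q^4(x-1)(x-q)+(1-q^2)xZ\\
&=w+(1+q)(x-1)(x-q^4)\\
&=(1-q^2)xY-q(1-q)(1-q^2)x(x-1)+q^4(x-1)(x-q)\\
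&=(1-q^2)Z+q(1-q)(1-q^2)(x-1)+(x-1)(x-q),
\end{align*}
together with $w+q^3(1-q^2)(x-1)=(x-q^3)(1+q-q^2-qx)$.
\end{proof}

Take $m$ fundamental columns with $z_i=q^{-2i}A$. Let $\cT^{(m)}_{j\ell}$ be their row
operators, and define
\[
\pi_m:(\mathbb C^3)^{\otimes m}\to\cP,\qquad
|S_1,\dots,S_m\rangle\mapsto\xi_{S_1}(z_1)\cdots\xi_{S_m}(z_m).
\]
By Proposition \ref{prop:plane}, the image of $\pi_m$ contains $\cP_n$ when $m\ge n$.

\begin{thm}\label{thm:RLL}
We have $\pi_m\cT^{(m)}_{j\ell}(x)=\cL_{j\ell}(x;A,q^{-2m}A)\,\pi_m$. For all $A,B$,
\begin{equation}\label{eq:RLL}
\sum_{k,\ell}W_{y/x}(i,j;k,\ell)\,\cL_{\ell a}(x)\cL_{kb}(y)
=\sum_{c,d}W_{y/x}(d,c;b,a)\,\cL_{id}(y)\cL_{jc}(x).
\end{equation}
\end{thm}

\begin{proof}
By definition, $\pi_m\cT^{(m)}_{j\ell}|S\rangle$ is the $(j,\ell)$ entry of
$X_{S_1}(z_1)\cdots X_{S_m}(z_m)$. By Lemma \ref{lem:X}, this product telescopes to
$\Omega(A)^{-1}\Theta(\pi_m|S\rangle)\,\Omega(z_m)$. This proves the first claim.

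The operators $\cT^{(m)}$ satisfy \eqref{eq:RLL}, by the Yang--Baxter equation of the
fundamental model \cite[Section 3.1.2]{GGW}. So \eqref{eq:RLL} holds on $\cP_n$ when
$B=q^{-2m}A$ and $m\ge n$. Both sides are polynomial in $B$, so it holds for all $B$.
\end{proof}

\section{Symmetrization formula}\label{sec:sym}

\begin{thm}\label{thm:sym}
Formula \eqref{eq:sym} holds for all $\bP$ and all $A_k,B_k$.
\end{thm}

\begin{proof}
We start with the fundamental model, and recall the formula of
\cite[Section 3.8.4]{GGW}. Assign to each row $i$ a pair of columns $k_i\le k_i'$, so
that column $k$ is used $S_k$ times in all. Then $F_S$ is the sum over such assignments of
\[
\prod_{i<j}\Delta(x_i,x_j)\prod_iF_{(k_i,k_i')}(x_i).
\]
Here $F_{(k,k')}$ is the one-row partition function whose paths exit in columns $k,k'$.
To state $\Delta$, put
\[
\eta_k(u,v)=\frac{(1+q^2)uv-q^2z_k(u+v)}{(1-q)z_k}.
\]
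Let rows $x$ and $y$ have columns $(k,k')$ and $(l,l')$. Then $\Delta(x,y)$ is given by
the following table, or by the table with the two rows interchanged.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l}
k'<l&(y-q^2x)(y-q^3x)\,/\,(y-x)(y-qx)\\
k<l\le l'<k'&(y-q^2x)(q^2y-x)\,/\,(y-x)^2\\
k<l<k'<l'&(y-q^2x)^2(x-qy)\,/\,(y-x)^2(y-qx)\\
k=l<k'<l'&q\,\eta_k(x/q,y/q)\,(q^2x-y)\,/\,(y-x)(y-qx)\\
k<k'=l<l'&\eta_l(x,y/q)\,(y-q^2x)\,/\,(y-x)^2\\
k<l<k'=l'&\eta_{k'}(x,y)\,(q^2x-y)\,/\,(y-x)(y-qx)\\
k=l<k'=l'&q\,\eta_k(x/q,y/q)\,\eta_{k'}(x,y)\,/\,(y-qx)(x-qy)
\end{array}
\]

Now evaluate \eqref{eq:FF} at $(x_1/q,x_1,\dots,x_N/q,x_N)$. Since $\zeta(x,x/q)=0$, a
term survives only if the column $k_i$ of $x_i/q$ is at most the column $k_i'$ of $x_i$.
So the two sums have the same index set.

As polynomials, $\xi_2(z_k)=\big((1-q^2)z_k\big)^2\eta_k$. Thus a variable $u$ in column
$k$ contributes $(1-q^2)z_k\varphi_k(u)$. Two variables contribute $\eta_k$ if they share
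column $k$, and $\zeta$ otherwise. Using $\zeta(x/q,x)=(1-q^2)x$, we find that the factors
involving only $x/q$ and $x$ multiply to $(1+q)x\,F_{(k,k')}(x)$. For the four factors
linking two rows, use
\[
\zeta(x/q,y/q)=\frac{\zeta(x,y)}q,\quad
\zeta(x/q,y)=\frac{(q^2y-x)(y-qx)}{qy-x},\quad
\zeta(x,y/q)=\frac{(y-x)(y-q^3x)}{y-qx}.
\]
In each line of the table their product is $\kappa(x,y)\Delta(x,y)$. This proves
\eqref{eq:sym} in the fundamental model.

Next take $B_k=q^{-2m}A_k$, and replace column $k$ by a block of $m$ fundamental columns
as in Theorem \ref{thm:RLL}. That theorem identifies the left sides of \eqref{eq:sym} for
the two lattices, through the maps $\pi_m$. Within the $k$-th block, all the functions
$\varphi$ telescope to $\varphi_k$. So the right sides also agree, by associativity of
$*$. For fixed $\bP$, this proves \eqref{eq:sym} whenever $B_k=q^{-2m_k}A_k$ with all
$m_k$ large. Both sides are polynomial in the $B_k$, and the theorem follows.
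\end{proof}

\begin{prop}\label{prop:lift}
Let $\bP$ have weight $n$, and let $u_1,\dots,u_n$ be generic. Add $n$ fundamental columns
with $z_i=u_i/q$ on the left of the lattice. Then
\[
F_{(1^n,\bP)}(u_1,\dots,u_n)=c(u)\,\FF_\bP(u_1,\dots,u_n),
\]
where $c(u)$ is a non-zero rational function independent of $\bP$. For any top states
$R\in\{0,1,2\}^n$ on the new columns, and any $\bP'$, the function
$F_{(R,\bP')}(u_1,\dots,u_n)$ vanishes unless $R_1+\dots+R_i\ge i$ for all $i$.
\end{prop}

\begin{proof}
Apply \eqref{eq:sym}. The factor $\rho$ of the $i$-th new column vanishes at $u_i/q$, so
the variable $u_i/q$ must lie in one of the first $i$ columns. This gives the second
claim. If $R=(1^n)$, it forces $u_i/q$ into column $i$, and leaves $u_1,\dots,u_n$ for the
old columns. The factors that involve the new columns are non-zero and do not depend on
how these variables are distributed.
\end{proof}

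\begin{prop}\label{prop:dep}
For every $N\ge1$, the functions $F_S(x_1,\dots,x_N)$ of \cite{GGW} are linearly
dependent. In particular, there are no linear functionals $\phi_T$ with
$\phi_T(F_S)=\mathbf 1_{S=T}$.
\end{prop}

\begin{proof}
If $S$ is supported on $L$ columns, then $\prod_{i,k}(x_i-q^2z_k)(x_i-q^3z_k)\cdot F_S$ is
a symmetric polynomial of degree at most $2L$ in each variable. These polynomials lie in a
space of dimension $\binom{2L+N}{N}=O(L^N)$. But there are at least $\binom L{2N}$ such
strings $S$.
\end{proof}

\section{Cauchy identity}\label{sec:cauchy}

The \emph{convergence condition} is that the pairs $(A_k,B_k)$, $k\ge1$, lie in a compact
set on which
\[
u\neq A,\qquad v\notin\{A,B\},\qquad
\Big|\frac{u-B}{u-A}\Big|<\Big|\frac{v-B}{v-A}\Big|
\]
for all $u\in\{u_i,u_i/q\}$ and $v\in\{y_j,y_j/q\}$. Sums over $S$ mean limits, as
$L\to\infty$, of sums over states supported on $L$ columns.

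\begin{thm}\label{thm:cauchy}
Under the convergence condition, \eqref{eq:cauchy} holds locally uniformly in
$u_1,\dots,u_n$. Moreover, if $|T|=2n$, then
\begin{equation}\label{eq:cauchyF}
\sum_SF_{f_S}(u_1,\dots,u_n)\,G_{S/T}(y_1,\dots,y_M)=F_{f_T}(u_1,\dots,u_n)
\prod_{i,j}\frac{(y_j-q^2u_i)(y_j-q^3u_i)}{(y_j-u_i)(y_j-qu_i)}.
\end{equation}
\end{thm}

\begin{proof}
We first prove \eqref{eq:cauchyF}, following \cite[Section 3.4]{GGW}. Work on $L$ columns.
The row operators inherit \eqref{eq:RLL}, which gives
\[
\cT_{20}(u)\cT_{22}(y)=\frac{(y-q^2u)(y-q^3u)}{(y-u)(y-qu)}\,\cT_{22}(y)\cT_{20}(u)
+\sum_{d=1,2}\beta_d\,\cT_{2d}(u)\cT_{2,2-d}(y),
\]
with $\beta_d$ independent of $L$. Use this to move each $\cD(y_j)$ in turn to the bottom
of the lattice, where it acts as the identity on the empty state. We obtain the right side
of \eqref{eq:cauchyF}, together with finitely many remainders. In each remainder, some
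$u$-row has right state $d\ge1$, and only $u$-rows lie below it.

Beyond the support of $T$, the top and bottom edges are empty, so paths can only move to
higher rows. The horizontal states therefore change in a bounded number of these columns,
each of bounded weight. In any other such column all vertical edges are empty. We have
\[
\cL_{00}1=1,\qquad\cL_{11}(x)1=\rho_k(x),\qquad\cL_{22}(x)1=\rho_k(x)\rho_k(x/q).
\]
So that column has one factor $\rho_k(u)$ for each path on a $u$-row, and one factor
$\rho_k(v)^{-1}$ for each vacancy on a $y$-row, with $u,v$ as in the convergence condition.
These two numbers are equal by conservation, and are at least $d$. Each remainder is thus
$O(L^C\epsilon^L)$ for some $C$ and some $\epsilon<1$. This proves \eqref{eq:cauchyF}.

For \eqref{eq:cauchy}, take the $u_i$ generic, and apply \eqref{eq:cauchyF} to the lattice
of Proposition \ref{prop:lift} with top state $(1^n,T)$. The new columns lie within the
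support of this state, so they do not affect convergence. Let $(R,S)$ be an intermediate
state. The rows $\cD(y_j)$ enter full, so $R_1+\dots+R_i\le i$ for all $i$. By Proposition
\ref{prop:lift}, $R=(1^n)$.

The $y$-rows are therefore frozen in the new columns. Each vertex there has weight
\[
\frac{W_{u_i/qy_j}(1,2;1,2)}{W_{u_i/qy_j}(0,2;0,2)}=\frac{y_j-q^2u_i}{y_j-u_i}.
\]
Dividing by these weights and by $c(u)$ gives \eqref{eq:cauchy}, locally uniformly off a
hypersurface. The partial sums are holomorphic in the $u_i$, so Cauchy's formula extends
the convergence across that hypersurface.
\end{proof}

\chapter{Orthogonality and completeness}

Section \ref{sec:nest} relates \eqref{eq:sp} to nested contour integrals, as is done for
the six-vertex model in \cite{BCPS,BP}. The new feature is that the wheel condition stops
the strings of poles at length two. Sections \ref{sec:fact} and \ref{sec:one} prove case
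(i) of Theorem \ref{thm:main}, and Section \ref{sec:fund} proves case (ii). Section
\ref{sec:comp} treats completeness.

\section{Nested contours}\label{sec:nest}

In Sections \ref{sec:nest}--\ref{sec:one} we assume $0<|q|<1$, and write
$\langle\,,\rangle_r$ when $\gamma$ is the circle of radius $r$. The measure $\mu$ is
regular on the torus: its possible poles at $v_i=w_j$ and $w_i=w_j$ are cancelled by the
double zero of $\nu$ on the diagonal. By rescaling all variables, we may vary $r$ as long
as the integrand stays holomorphic.

The notation $R\gg r$ means that $R/r$ is sufficiently large, in terms of $q$ and $n$. For
functions of two sets $U,V$, let $\langle\,,\rangle_{R,r}$ denote \eqref{eq:sp} applied in
$U$ with radius $R$ and in $V$ with radius $r$.

\begin{lem}\label{lem:nest}
Let $F$ and $g(U;V)$ be holomorphic for all variables in a sufficiently wide annulus, where
$U=(u_1,\dots,u_k)$. Suppose that $F$ is symmetric and satisfies the wheel condition, and
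that $g$ is symmetric in $V$. Let $H(U;V)$ be the result of applying $\Sh$ to $g$ in the
variables $U$. Then, for $R\gg r$,
\begin{align*}
\Big\langle F,\sum_{U\sqcup V}H(U;V)\zeta(U,V)\Big\rangle_r
&=\oint_{|u_1|\gg\cdots\gg|u_k|\gg r}
\Big\langle\frac{F(U,V)}{\zeta(V,U)\prod_{i<j}\zeta(u_j,u_i)},\,g(U;V)\Big\rangle_r\,dU\\
&=\Big\langle\frac{F(U,V)}{\zeta(V,U)},\,H(U;V)\Big\rangle_{R,r}.
\end{align*}
\end{lem}

\begin{proof}
Suppose first that $U=\{x\}$. On the left side, $x$ is one of the $v_i$ or one of the
$w_j/q$; the choice $x=w_j$ is killed by \eqref{eq:zeros}. Since
$\zeta(x,V)\nu(x,V)=1/\zeta(V,x)$, the terms of the first kind add up to the middle
expression with $x$ integrated over $|x|=r$.

Enlarge this contour. The poles of $1/\zeta(V,x)$ are at $x=q^2u$ and $x=u/q$, for
$u\in V$. The former lie inside it. Among the latter:
\begin{itemize}
\item for $u=w_j$, the pole is cancelled by the zero of $1/\zeta(w_j/q,x)$;
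\item for $u=w_j/q$, it is cancelled by the wheel condition on $F$;
\item for $u=v_i$, the residue creates a new pair $(v_i/q,v_i)$.
\end{itemize}
These residues are exactly the terms of the second kind, because
$a\cdot\frac1{a!\,b!}=(b+1)\cdot\frac1{(a-1)!\,(b+1)!}$. This proves the case $k=1$.

The function $F(x,V)/\zeta(V,x)$ still satisfies the wheel condition in $V$, so iteration
gives the first equality. The second equality is the first one with $V$ empty, applied in
the variables $U$.
\end{proof}

\section{Factorization over columns}\label{sec:fact}

For $P\in\cP_n$ and $Q\in\cP^*_n$, put
\[
(P,Q)_{A,B}=\Big\langle\frac{P}{\prod_i(u_i-A)},\frac{Q}{\prod_i(u_i-B)}\Big\rangle_r.
\]
The pairing is zero if $P$ and $Q$ have different numbers of variables.

\begin{prop}\label{prop:fact}
If $|B_k|<r<|qA_k|$ for all $k$, and $P_k\in\cP$, $Q_k\in\cP^*$, then
$\langle\FF_\bP,\FF^*_\bQ\rangle_r=\prod_k(P_k,Q_k)_{A_k,B_k}$.
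\end{prop}

\begin{proof}
Both sides are holomorphic in the parameters, so we may assume $|B_k|\ll r\ll|A_k|$.
Separate the first column. With $\rho=\rho_1$, we have
\begin{equation}\label{eq:peel}
\FF_\bP=F_1*(\rho F_2),\qquad\FF^*_\bQ=(\rho^{-1}G_2)*G_1.
\end{equation}
Here $F_1,G_1$ are the functions of the first column, $F_2,G_2$ are those of the remaining
columns, and $\rho^{\pm1}$ is applied to every variable. By Proposition \ref{prop:plane}
and \eqref{eq:two}, all four have the form $\Sh[g]$ with $g$ holomorphic in the annulus.

Apply Lemma \ref{lem:nest} to the second product in \eqref{eq:peel}. This places the
variables $U$ of $G_2$ on a much larger circle than the variables $V$ of $G_1$. Now expand
the first product. It splits $U=U_1\sqcup U_2$ and $V=V_1\sqcup V_2$, where $U_1,V_1$ belong
to $F_1$.

Apply the lemma twice more, within $U$ and within $V$, with the two arguments of the scalar
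product exchanged. Its hypotheses hold: $G_2/\zeta(V,U)$ and $G_1/\zeta(V,U)$ satisfy the
wheel condition in $U$ and $V$ respectively, and $F_1(U_1,V_1)$ has the form $\Sh[g]$ in
either of its two sets when these are far apart.

We obtain a sum, over the sizes of the four sets, of integrals of
\begin{equation}\label{eq:four}
\frac{F_1(U_1,V_1)\,F_2(U_2,V_2)\,G_1(V_1,V_2)\,G_2(U_1,U_2)\ \rho(V_2)\,\zeta(U_1,V_2)}
{\rho(U_1)\ \zeta(U_2,U_1)\,\zeta(V_1,U_1)\,\zeta(V_2,U_1)\,\zeta(V_2,U_2)\,\zeta(V_2,V_1)}.
\end{equation}
Each set carries its own measure \eqref{eq:sp}, and the radii satisfy
$|U_1|\gg|U_2|\gg|V_1|\gg|V_2|$. The measure on a set of $k$ variables is homogeneous of
degree $k-k(k-1)$.

Suppose that $U_1$ has $k>0$ elements, and multiply them by $t\to\infty$. No pole is met,
since $1/\rho$ cancels the pole of $F_1$ at $A_1$. By Lemma \ref{lem:growth}, the integral
is $O(t^s)$ with
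\[
s=\Big(\tbinom k2-\tfrac k2\Big)+\Big(\tbinom k2-k\Big)+k-k(k-1)=-\tfrac k2.
\]
The terms involving the sizes of $V_1$ and $U_2$ have cancelled against the factors
$\zeta$. So the integral vanishes.

Suppose that $V_2$ has $k>0$ elements, and multiply them by $t\to0$. No pole is met, since
$\rho$ cancels the pole of $G_1$ at $B_1$. The integral is $O(t^s)$ with
\[
s=\tbinom k2+\Big(\tbinom k2-\tfrac k2\Big)+k-k(k-1)=\tfrac k2,
\]
so it also vanishes.

If $U_1$ and $V_2$ are both empty, then \eqref{eq:four} is $(F_1G_1)(V_1)\,(F_2G_2)(U_2)$.
The proposition follows by induction on $L$.
\end{proof}

\begin{rmk}
Let $B_k=0$ and $A_k\to\infty$. After rescaling, $\varphi_k$ and $\varphi_k^*$ become
$u^{k-1}$ and $u^{-k}$. The choice $P_k=e^{a_k}E^{b_k}$ then gives homogeneous symmetric
polynomials, analogous to the Hall--Littlewood polynomials. They are orthogonal to the duals
with $Q_k=\iota(e^{a'_k}E^{b'_k})$ unless the two states agree, because the limiting
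one-column pairing vanishes unless the total degrees match.
\end{rmk}

\section{The one-column scalar product}\label{sec:one}

\begin{prop}\label{prop:one}
We have $(f^A_{a,b},f^{*A}_{a',b'})_{A,B}=\mathbf 1_{(a,b)=(a',b')}\,\cN_{a,b}(A,B)$.
\end{prop}

\begin{proof}
Again assume $|B|\ll r\ll|A|$. We show that $(f^A_{a,b},\cdot)_{A,B}$ is a multiple of
$\lambda^A_{a,b}$ on $\cP^*_n$, where $n=a+2b$. Orthogonality then follows from
\eqref{eq:diag}.

\emph{The case $b=0$.} Let $Q\in\cP^*_a$. By \eqref{eq:two}, $Q=\Sh[g]$ with $g$ a
polynomial in the $u_i^{-1}$. Lemma \ref{lem:nest} gives
\[
(h_a^A,Q)_{A,B}=\oint_{|u_1|\gg\cdots\gg|u_a|}
\frac{h_a^A(u)\,g(u)\,du}{\prod_i(u_i-A)(u_i-B)\prod_{i<j}\zeta(u_j,u_i)}.
\]
The integrand is $O(u_1^{-2})$, and its only pole outside the $u_1$ contour is at $A$. Take
this residue, using \eqref{eq:hrec} and
\[
\frac{v-qA}{(v-A)\,\zeta(v,A)}=\frac{-q^{-2}}{v-A/q^2}.
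\]
We obtain an integral of the same form, with $A/q^2$ in place of $A$. Writing
$\alpha_k=q^{2-2k}A$, we conclude that
\[
(h^A_a,Q)_{A,B}=g(\alpha_1,\dots,\alpha_a)\prod_{k=1}^a\frac{c_k(-q^{-2})^{k-1}}{B-\alpha_k},
\qquad
g(\alpha_1,\dots,\alpha_a)=\frac{\lambda^A_{a,0}(Q)}{\prod_{i<k}\zeta(\alpha_i,\alpha_k)}.
\]
The second equality holds by \eqref{eq:zeros}.

For $Q=h_a^{*A}$, Lemma \ref{lem:pf} gives
$\lambda_{a,0}^A(Q)=\prod_kc_k^*\prod_{i<k}(\alpha_k-q\alpha_i)$. Moreover,
\[
\prod_{i<k}\frac{\alpha_k-q\alpha_i}{\zeta(\alpha_i,\alpha_k)}
=\prod_{d=1}^{k-1}\frac{(1-q^{2d+1})(1-q^{2d})}{q(1-q^{2d-1})(1-q^{2d+2})}
=q^{1-k}\,\frac{(1+q)(1-q^{2k-1})}{1-q^{2k}}.
\]
Finally, $c_kc_k^*$ equals $(-q)^{k-1}$ for odd $k$, and $q^{-2}(-q)^{k-1}$ for even $k$.
Multiplying these factors gives $\cN_{a,0}(A,B)$.

\emph{The step in $b$.} Let $P\in\cP_{n-2}$ and $Q\in\cP^*_n$. By \eqref{eq:two},
$p_{A,A/q^2}=\Sh[\ell]$, where
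\[
\ell(x,y)=\theta\,\big(x+qy-(1+q^{-1})A\big),\qquad\theta=-\frac1{(1-q^2)A}.
\]
Apply Lemma \ref{lem:nest} to $(p_{A,A/q^2}*P,Q)_{A,B}$, with two outer variables. For fixed
inner variables $V$, the outer integral is
\[
J=\oint_{|x|\gg|y|}\frac{\ell(x,y)\,K(x,y)\,dx\,dy}{(x-A)(y-A)\,\zeta(y,x)},\qquad
K(x,y)=\frac{Q(x,y,V)}{(x-B)(y-B)\,\zeta(V,x)\,\zeta(V,y)}.
\]
The function $K$ is symmetric, and holomorphic outside the contours, including at infinity.
By Lemma \ref{lem:growth}, $K(\infty,\infty)=0$.

Integrate over $x$ by taking the residues at $\infty$ and at $A$. Since
$\ell(A,y)=-\theta(A-q^2y)/q$, this gives
\begin{align*}
J&=\frac\theta q\oint\Big(\frac{K(\infty,y)}{y-A}+\frac{K(A,y)}{y-qA}\Big)dy\\
&=\frac\theta q\big(K(\infty,\infty)-K(\infty,A)+K(A,\infty)-K(A,qA)\big)
=-\frac\theta q\,K(A,qA).
\end{align*}
By \eqref{eq:cross},
\[
K(A,qA)=\frac{\partial_AQ(V)}{(A-B)(qA-B)}\prod_{v\in V}\frac{v-A}{q^2(v-A/q^2)}.
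\]
Therefore
\[
(p_{A,A/q^2}*P,\,Q)_{A,B}=\frac{q^{3-2n}}{(1-q^2)A(A-B)(qA-B)}\,(P,\partial_AQ)_{A/q^2,B}.
\]
By induction on $b$, the functional $(f^A_{a,b},\cdot)_{A,B}$ is a multiple of
$\lambda^A_{a,b}$.

Taking $Q=f^{*A}_{a,b}$ and using \eqref{eq:int}, we find
\[
(f^A_{a,b},f^{*A}_{a,b})_{A,B}
=\frac{-q^{1-2n}(1-q^{2a+2b+1})(1-q^{2b})}{(1-q^2)^2(B-A)(B-qA)}\,
(f^{A/q^2}_{a,b-1},f^{*A/q^2}_{a,b-1})_{A/q^2,B}.
\]
The product \eqref{eq:norm} satisfies the same recursion.
\end{proof}

Propositions \ref{prop:fact} and \ref{prop:one} together give the following.

\begin{thm}\label{thm:orth1}
Relation \eqref{eq:orth} holds in case {\rm(i)} of Theorem \ref{thm:main}.
\end{thm}

\section{Orthogonality in the fundamental model}\label{sec:fund}

When $A_k=q^2B_k$, no circle satisfies the conditions of case (i), and a separate argument
is needed. There is no restriction on $|q|$ in this section.

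We first record an extra vanishing property. Let $S$ be a 2-string. Then the numerators of
$\FF_S$ and $\FF^*_S$, over $\prod(u_i-A_k)$ and $\prod(u_i-B_k)$ respectively, satisfy
\begin{equation}\label{eq:extra}
P(z_l,q^2z_l,u_3,\dots,u_n)=0\qquad(1\le l\le L).
\end{equation}
Indeed, in a non-zero term of the numerator of $\FF_S$, the value $B_l=z_l$ lies in a column
$\le l$, and $A_l=q^2z_l$ lies in a column $\ge l$. If the columns differ, the term contains
$\zeta(z_l,q^2z_l)=0$. Otherwise it contains $p_{A_l,B_l}(A_l,B_l)=0$. For $\FF_S^*$, both
the inequalities and the order of the product are reversed.

\begin{thm}\label{thm:orth2}
Relation \eqref{eq:orth} holds in case {\rm(ii)} of Theorem \ref{thm:main}.
\end{thm}

\begin{proof}
By continuity, we may assume that no ratio $z_k/z_l$ with $k\ne l$ lies in $q^{\mathbb Z}$.
Inside $D$, the only poles of the integrand are simple poles at the $z_k$. The measure
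vanishes when two integration variables coincide. So the scalar product is a sum of residues
at points $z_R$ indexed by 2-strings $R$, where $z_R$ contains $z_k$ if $R_k\ge1$, and also
$z_k/q$ if $R_k=2$. For one column, these residues are
\[
1,\qquad\frac1{(1-q^2)z},\qquad\frac{-1}{q^3(1-q^2)^2z^2},
\]
in agreement with \eqref{eq:norm}. We proceed by induction on $L$.

\emph{Reduction to one set of variables.} Expand both products in \eqref{eq:peel}, and
multiply by $\prod_{i<j}\nu(u_i,u_j)$. Each term is \eqref{eq:four}, times the factors $\nu$
within each of the four sets. For a term to have a residue at $z_R$:
\begin{itemize}
\item the point $z_1$, if present, must lie in $U_1$ or $V_1$;
\item each point $z_k$ with $k\ge2$ must lie in $U_1$ or $U_2$;
\item each point $z_k/q$ must lie in the same set as $z_k$, or in $U_1$.
\end{itemize}
Thus $V_2$ is empty, and $V_1\cup U_2=z_{R'}$ for a 2-string $R'$, with $V_1$ the part coming
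from column $1$. The set $U_1$ has $S_1-T_1$ elements. If $S_1<T_1$, there are no terms. If
$S_1=T_1$, the sum factorizes and the induction hypothesis applies.

It remains to show that the sum vanishes when $S_1>T_1$. Fix $R'$, noting that
$R_1'=T_1\le1$. Let $Q$ be the numerator of $G_2$. Apart from the factor $\nu$ within $U_1$,
the dependence on $U_1$ is through
\[
\Psi(U_1)=\frac{f_{S_1}(U_1,V_1)\,Q(U_1,U_2)}{\zeta(z_{R'},U_1)\prod_{x\in U_1}\prod_l(x-z_l)}.
\]
For $x\in U_1$, column $l$ contributes to the denominator the factor
\[
x-z_l,\qquad(qx-z_l)(x-q^2z_l),\qquad(x-q^2z_l)(x-qz_l)(q^2x-z_l),
\]
according as $R_l'=0,1,2$. The factor $x-q^2z_l$ is cancelled by \eqref{eq:extra}. The last two
factors for $R'_l=2$ are cancelled by the wheel condition. So $\Psi$ has at most simple poles in
each variable, located in
\[
\mathcal A=\{z_l:R'_l=0\}\cup\{z_l/q:R'_l=1\}.
\]

\emph{One variable.} If $U_1=\{x\}$, the contribution of $R'$ is a multiple of
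$\sum_{\alpha\in\mathcal A}\Res_{x=\alpha}\Psi$. By Lemma \ref{lem:growth}, $\Psi=O(x^{-2})$ at
infinity. So the sum is zero.

\emph{Two variables.} Let $U_1=\{x,y\}$, so that $S_1=2$ and $V_1$ is empty. By Lemma
\ref{lem:growth}, $\Psi$ is bounded at infinity in each variable, and $\Psi(x,cx)=O(x^{-1})$.
Also $\Psi(0,0)=0$. For $c\in\{q^{\pm1},q^{\pm2}\}$, put
\[
\Sigma_0=\sum_{\{\alpha,\beta\}\subset\mathcal A}\ \Res_{x=\alpha}\Res_{y=\beta}\Psi\nu,\qquad
\Sigma_c=\sum_{\alpha\in\mathcal A}\ \Res_{x=\alpha}\Res_{y=cx}\Psi\nu,
\]
where the first sum is over two-element subsets.

The wheel condition on $Q$ kills the terms with $\alpha=z_l/q$ in both $\Sigma_{1/q}$ and
$\Sigma_{q^2}$. Property \eqref{eq:extra} kills the other terms of $\Sigma_{q^2}$. Hence
$\Sigma_{q^2}=0$, and the contribution of $R'$ is a multiple of $\Sigma_0+\Sigma_{1/q}$.

For each $\alpha$, the function $\Res_{x=\alpha}\Psi\nu$ is $O(y^{-2})$. Summing all its
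residues in $y$, and then summing over $\alpha$, gives
\[
2\Sigma_0+\Sigma_q+\Sigma_{1/q}+\Sigma_{q^2}+\Sigma_{1/q^2}=0.
\]
By homogeneity, $\Res_{y=cx}\nu=r_c/x$ for a constant $r_c$. By symmetry of $\nu$, we have
$r_{1/c}=-r_c$. The form $\Psi(x,cx)\,dx/x$ has no residue at $0$ or $\infty$, and its other
poles are at $x=\alpha$ and $x=\alpha/c$. The residue theorem therefore gives
$\Sigma_c=\Sigma_{1/c}$. It follows that $\Sigma_0+\Sigma_{1/q}=-\Sigma_{q^2}=0$.
\end{proof}

\section{Completeness}\label{sec:comp}

\begin{thm}\label{thm:complete}
Consider the functions $\FF_S$ with $|S|=n$ and $S$ supported on $L$ columns.
\begin{enumerate}
\item In case {\rm(i)}, they form a basis of $\prod_{i,k}(u_i-A_k)^{-1}\cdot\cW_n^L$.
\item In the fundamental model, suppose that $z_k/z_l\notin q^{\mathbb Z}$ for $k\ne l$. Then
those indexed by 2-strings form a basis of the subspace whose numerators satisfy
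\eqref{eq:extra}.
\end{enumerate}
In either case, every function $F$ in the space has the expansion
\[
F=\sum_S\frac{\langle F,\FF^*_S\rangle_\gamma}{\prod_k\cN_{S_k}(A_k,B_k)}\,\FF_S.
\]
\end{thm}

\begin{proof}
The $\FF_S$ lie in the stated spaces, by \eqref{eq:inW} and \eqref{eq:extra}. They are linearly
independent by \eqref{eq:orth}; in part (2), take $D$ to be a union of small discs. So only an
upper bound on the dimension is needed. In part (1) this is Lemma \ref{lem:dim}.

For part (2), let $\mathcal V_n^L$ be the space of numerators, and consider the maps
\[
P\mapsto\frac{P(z_1/q,z_1,V)}{\prod_v(v-z_1/q^2)(v-qz_1)(v-q^2z_1)},\quad
P\mapsto\frac{P(z_1,V)}{\prod_v(v-z_1/q)(v-q^2z_1)},\quad
P\mapsto\frac{P}{\prod_i(u_i-z_1)}.
\]
The first is defined on $\mathcal V_n^L$, by the wheel condition and \eqref{eq:extra}. Each later
one is defined on the kernel of the one before, and the last is injective. They take values in
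$\mathcal V^{L-1}_{n-2}$, $\mathcal V^{L-1}_{n-1}$ and $\mathcal V^{L-1}_n$, formed with
$z_2,\dots,z_L$. By Lemma \ref{lem:dim}, $\mathcal V^0_n=0$ for $n\ge1$. Hence
$\dim\mathcal V^L_n$ is at most the coefficient of $t^n$ in $(1+t+t^2)^L$, which is the number of
2-strings in question.
\end{proof}

Pairing \eqref{eq:cauchy} with $\FF^*_S$ gives an explicit formula for the second family of
partition functions.

\begin{cor}\label{cor:G}
In either case of Theorem \ref{thm:main}, suppose that the convergence condition of Section
\ref{sec:cauchy} holds for all $u_i\in\gamma\cup q^{-1}\gamma$. Then
\[
G_{S/T}(y_1,\dots,y_M)=\prod_k\cN_{S_k}(A_k,B_k)^{-1}\,
\Big\langle\FF_T\prod_{i,j}\frac{y_j-q^3u_i}{y_j-qu_i},\ \FF^*_S\Big\rangle_\gamma.
\]
\end{cor}

\end{document}
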